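# Totally geodesic surfaces in twist knot complements via intersecting chords

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le and Palmer proved that for every $k\ge1$ there are infinitely many non-commensurable hyperbolic 3-manifolds containing exactly $k$ totally geodesic surfaces. We give a short elementary proof whose main step is Euclid's theorem on intersecting chords. The proof also removes their hypothesis on the trace field: every twist knot complement with at least three half-twists contains exactly one totally geodesic surface, as Reid conjectured.

## 1. Introduction

Hyperbolic 3-manifolds are assumed complete, orientable and of finite volume. A *totally geodesic surface* is connected, complete and properly immersed, and is identified with its image. It may be closed or non-orientable.

Let $M_j$ be the complement of the twist knot with $j$ half-twists, so that $M_2,M_3,M_4$ are the complements of $4_1,5_2,6_1$. For $j\ge2$ it is hyperbolic and contains an immersed totally geodesic thrice-punctured sphere $N$ (see [1, 2, 11]). Reid conjectured that $N$ is the only totally geodesic surface in $M_j$ when $j\ge 3$ (see [8, §1]).

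### Previous results

Reid [11] showed that $M_j$ contains no closed totally geodesic surface under the following hypothesis:

> $(*)$ The trace field of $M_j$ has odd degree and has no real subfield other than $\mathbb Q$.

Fisher, Lafont, Miller and Stover [5] found the first hyperbolic 3-manifolds with a finite, nonzero number of totally geodesic surfaces. Bader, Fisher, Miller and Stover [3] proved finiteness for all non-arithmetic manifolds, and asked whether every positive integer occurs as the number of surfaces.

Le and Palmer [8, Theorem 1.3] proved Reid's conjecture under $(*)$. This covers odd primes $j$, by a theorem of Hoste and Shanahan [6], and odd $j$ with $3\le j\le 99$, by computer. By passing to covers they answered the question of [3]. Their sequel [9] applies the same method to the knots $7_4$ and $9_{35}$. I know of no other proof of their theorems, and of no earlier proof of Reid's conjecture for any even $j$.

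### Results

**Theorem 1.** *For every $j\ge3$, the manifold $M_j$ contains exactly one totally geodesic surface, namely the thrice-punctured sphere $N$.*

**Theorem 2** (Le–Palmer [8, Theorem 1.2]). *For every $k\ge1$ there are infinitely many pairwise non-commensurable hyperbolic 3-manifolds with exactly $k$ totally geodesic surfaces.*

What is new is the proof of uniqueness and the removal of $(*)$. The covers used to deduce Theorem 2 are those of [8].

The uniqueness proof in [8] has three stages. It excludes closed surfaces by Reid's arithmetic theorem. It determines the possible boundary slopes from the integrality of traces. It then eliminates an infinite family of candidate planes by computations with ideals and congruences in the trace field.

Here a single observation about chords treats closed and cusped surfaces together: no totally geodesic surface can cross the geodesic along which $N$ meets itself. This leaves three ways to meet $N$, each excluded by a one-line computation.

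We do not use traces of surface groups, the theory of arithmetic groups, or Dirichlet's theorem. We reprove in a few lines the part of [6] that we need. Apart from the presentation and hyperbolicity of twist knots, we quote only textbook hyperbolic geometry.

### Conventions

We use the upper half-space model, with boundary $\mathbb C\cup\{\infty\}$. The geodesic with endpoints $x,y$ is written $(x,y)$, and $H$ denotes the vertical plane over $\mathbb R$.

Let $\Gamma<\mathrm{PSL}_2(\mathbb C)$ be a torsion-free lattice. Call a hyperbolic plane $P$ *proper* if each compact subset of $\mathbb H^3$ meets only finitely many planes of the orbit $\Gamma P$. Totally geodesic surfaces in $\mathbb H^3/\Gamma$ correspond bijectively to $\Gamma$-orbits of proper planes. A subgroup of finite index in $\Gamma$ has the same proper planes.

If $P/\mathrm{Stab}_\Gamma(P)$ has finite area, then $P$ is proper, because the cusps of the surface run straight out the cusps of the manifold. All the surfaces we find have finite area, so the counts are unchanged if one requires finite area instead of properness.

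## 2. A uniqueness criterion

**Proposition 3.** *Let $u\in\mathbb C\setminus\mathbb R$ be such that $|u|^2$, $\operatorname{Re}u$ and $\operatorname{Re}(1/u)$ are irrational. Suppose that*
$$a(x)=x+1\qquad\text{and}\qquad g(x)=u\Big(2-\frac1x\Big)$$
*generate a torsion-free lattice $\Gamma$. Then the proper planes are exactly the $\Gamma$-translates of $H$. The stabilizer of $H$ is $\Delta=\langle a,\ g^{-2}ag^2\rangle$, and $H/\Delta$ is a thrice-punctured sphere.*

### The thrice-punctured sphere

Put $b=g^{-1}ag$ and $h=g^{-2}ag^2$. Direct substitution gives
$$g(x)=2u-\frac{u}{x},\qquad g^2(x)=2u-\frac12-\frac{1/4}{x-\frac12},\qquad b(x)=-u-\frac{u^2}{x-u},\tag{1}$$
$$h(x)=\frac{x-1}{4x-3},\qquad ha(x)=\frac{x}{4x+1},\qquad g(ha)g^{-1}(x)=x-4u.\tag{2}$$
Thus $gH$ is the vertical plane over $\mathbb Ru$. The group $\Gamma$ contains the translations by $\mathbb Z+4u\mathbb Z$, and $\Delta=\langle a,h\rangle$ lies in $\mathrm{PSL}_2(\mathbb Z)$. (This is the subgroup used in [8, §2.2].)

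Let $F\subset H$ be the ideal quadrilateral with vertices $\infty,0,\frac12,1$, including its sides. The element $a$ takes the side $(0,\infty)$ to $(1,\infty)$, and $h$ takes the side $(\frac12,1)$ to $(\frac12,0)$. The vertex cycle transformations $a$, $h$ and $ha$ are parabolic. By Poincaré's polygon theorem [4, §9.8], $F$ is a fundamental domain for $\Delta$, and $H/\Delta$ is a thrice-punctured sphere of area $2\pi$. In particular, $H$ is proper.

Since $\Gamma$ is torsion-free, $H/\mathrm{Stab}_\Gamma(H)$ is a hyperbolic surface covered by $H/\Delta$. By Gauss–Bonnet its area is a positive integer multiple of $2\pi$. Hence $\mathrm{Stab}_\Gamma(H)=\Delta$.

Finally, $g$ takes $(\frac12,0)$ to $(0,\infty)$. So all four sides of $F$ are $\Gamma$-translates of the geodesic
$$e=(0,\infty)=H\cap gH.$$

### Two consequences of properness

Part (i) of the next lemma is a version of [5, Lemma 3.1].

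**Lemma 4.** *Let $P$ be a proper plane.*

*(i) If $P$ meets $H$ in a geodesic $\sigma$, then the endpoints of $\sigma$ are the zeros in $\mathbb P^1(\mathbb R)$ of a nonzero binary quadratic form with rational coefficients.*

*(ii) If $P$ is vertical over a line with direction $\alpha+\beta u$, where $\alpha,\beta\in\mathbb R$, then $\alpha$ and $\beta$ are linearly dependent over $\mathbb Q$.*

*Proof.* (i) This is clear if both endpoints lie in $\mathbb Q\cup\{\infty\}$. Otherwise some endpoint is not a cusp of $\Delta$, so the image of $\sigma$ returns to a fixed compact part of $H/\Delta$ at arbitrarily large times. Hence there is a compact set $E\subset H$ that meets $\delta\sigma$ for infinitely many $\delta\in\Delta$.

But $\delta\sigma=H\cap\delta P$, and only finitely many planes $\delta P$ meet $E$. So $\sigma$ has infinite stabilizer in $\Delta$, and some nontrivial element $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ of $\mathrm{PSL}_2(\mathbb Z)$ fixes both endpoints. They are then the zeros of $CX^2+(D-A)XY-BY^2$.

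(ii) The line is a level set of the real-linear function $p+qu\mapsto\beta p-\alpha q$. Translations by $\mathbb Z+4u\mathbb Z$ shift the level by $\beta\mathbb Z+4\alpha\mathbb Z$. Since $P$ is proper, this subgroup of $\mathbb R$ is discrete. ∎

### Intersecting chords

**Lemma 5.** *No proper plane crosses a $\Gamma$-translate of $e$ transversally.*

*Proof.* It suffices to consider $e$ itself. If a proper plane $P$ crosses $e$, then $\partial P$ is a Euclidean circle with $0$ in its interior. It meets $\mathbb R$ in two points $x_1,x_2$ and $\mathbb Ru$ in two points $uy_1,uy_2$, all nonzero. The two chords meet at $0$, so by the intersecting chords theorem
$$|x_1x_2|=|u|^2\,|y_1y_2|.$$

Lemma 4(i) gives $x_1x_2\in\mathbb Q$. Applied to $g^{-1}P$, it gives a nonzero rational quadratic form $\Phi$ vanishing at the points $g^{-1}(uy_i)=[1:2-y_i]$. Thus $y_1,y_2$ are the roots of $\Phi(1,2-Y)\in\mathbb Q[Y]$, and $y_1y_2\in\mathbb Q$. Therefore $|u|^2\in\mathbb Q$, a contradiction. ∎

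### End of the proof of Proposition 3

Suppose that $P$ is a proper plane that is not a translate of $H$. We may freely replace $P$ by a $\Gamma$-translate.

The set $\bigcup_{\gamma\in\Gamma}\gamma H$ is connected. Indeed, $aH=H$ and $gH$ meets $H$, so both generators of $\Gamma$ preserve the component containing $H$. This set is invariant under a lattice, so it accumulates on the whole sphere at infinity and has points on both sides of $P$. It therefore meets $P$.

After translating $P$, we may thus assume that $\sigma=P\cap H$ is a geodesic meeting $F$. By Lemma 5, $\sigma$ crosses no side of $F$ transversally. So $\sigma$ lies in $F$, and is a side or a diagonal of $F$.

A map $x\mapsto \mathrm{const}-\kappa/(x-x_0)$ takes a line through $x_0$ with direction $\lambda$ to a line with direction $\kappa/\lambda$, or equivalently $\kappa\bar\lambda$. We apply this to the three maps in (1). In each case the number $r$ is rational by Lemma 4(ii).

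**Case 1: $\sigma$ is a side.** After a further translation, $P$ contains $e$, so it is vertical over a line through $0$. This line is neither $\mathbb R$ nor $\mathbb Ru$, so it has direction $r+u$ with $r\ne0$. The line under $gP$ has direction
$$u(r+\bar u)=|u|^2+ru.$$

**Case 2: $\sigma=(\frac12,\infty)$.** Then $P$ is vertical over a line through $\frac12$ other than $\mathbb R$, with direction $r+u$. The line under $g^2P$ has direction
$$r+\bar u=(r+2\operatorname{Re}u)-u.$$

**Case 3: $\sigma=(0,1)$.** Since $g(0)=\infty$ and $g(1)=u$, the plane $gP$ is vertical over a line through $u$ other than $\mathbb Ru$, with direction $1+ru$. Using $u^2=2u\operatorname{Re}u-|u|^2$, we find that the line under $bgP$ has direction
$$u^2(1+r\bar u)=|u|^2\Big(-1+\big(r+2\operatorname{Re}(1/u)\big)u\Big).$$

Since $|u|^2$, $\operatorname{Re}u$ and $\operatorname{Re}(1/u)$ are irrational, each of the three displayed directions contradicts Lemma 4(ii). ∎

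## 3. Proof of Theorem 1

Fix $j\ge3$. We check that $\pi_1(M_j)$ satisfies the hypotheses of Proposition 3.

### The generators

Put $n=j/2$ if $j$ is even, and $n=-(j+1)/2$ if $j$ is odd. The standard presentation of a twist knot group [7] is
$$\Gamma=\pi_1(M_j)=\langle a,b\mid c^nac^{-n}=b\rangle,\qquad c=ab^{-1}a^{-1}b,\tag{3}$$
where $a$ and $b$ are meridians.

The hyperbolic structure identifies $\Gamma$ with a torsion-free lattice in which $a$ and $b$ are parabolic with distinct fixed points. After conjugating,
$$a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\z&1\end{pmatrix}.$$
Here $z\notin\mathbb R$, since a lattice preserves no plane. Multiplying out gives
$$c=\begin{pmatrix}z^2-z+1&z\\z^2&z+1\end{pmatrix}=S(z)^2,\qquad\text{where}\quad S(t)=\begin{pmatrix}t-1&1\\t&1\end{pmatrix}.$$

Since $S(t)^2=tS(t)+I$, the matrix $c^n$ is a linear combination of $I$ and $S(z)$. By (3), $c^n$ takes the fixed point $\infty$ of $a$ to the fixed point $0$ of $b$, so its upper left entry vanishes. Hence $c^n$ is a scalar multiple of
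$$S(z)-(z-1)I=\begin{pmatrix}0&1\\z&2-z\end{pmatrix}.$$

It follows that $c^na(x)=1/(zx+2)$. The inverse $g=(c^na)^{-1}$ is therefore
$$g(x)=u\Big(2-\frac1x\Big),\qquad u=-\frac1z.$$
By (3) we have $b=g^{-1}ag$, so $\Gamma=\langle a,g\rangle$.

### The three irrational numbers

The first assertion of the next lemma is due to Hoste and Shanahan [6]. The device of proving irreducibility by summing over the roots of a factor goes back at least to Selmer [12].

**Lemma 6.** *The number $u$ is algebraic of degree $j$, and $|u|^2$, $\operatorname{Re}u$ and $\operatorname{Re}(1/u)$ are irrational.*

*Proof.* For $m\in\mathbb Z$, let $f_m(t)$ be the upper left entry of $S(t)^m$. Then
$$f_{-1}=-1,\qquad f_0=1,\qquad f_{m+1}=tf_m+f_{m-1}.$$
Induction gives $f_{-1-m}(t)=-f_m(-t)$. We saw that $f_{2n}(z)=0$, and $2n$ is $j$ or $-1-j$. So $\zeta=(-1)^jz$ is a root of $f_j$.

For $m\ge1$, induction also shows that $f_m\in\mathbb Z[t]$ has leading terms $t^m-t^{m-1}$, and that
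$$f_m(t)\equiv(-1)^m\big(1-\lceil m/2\rceil t\big)\pmod{t^2}.$$
Thus the roots of $f_j$ are algebraic units. Counted with multiplicity, they sum to $1$, and their reciprocals sum to $\lceil j/2\rceil$.

*Every root of $f_j$ has positive real part.* To see this, let $\operatorname{Re}t\le0$. The ratios $\rho_m=f_m(t)/f_{m-1}(t)$ satisfy $\rho_1=t-1$ and $\rho_{m+1}=t+1/\rho_m$. Inductively they are all defined and have negative real part. Hence $f_j(t)\ne0$.

Consequently, the roots of any nonconstant monic factor of $f_j$ in $\mathbb Z[t]$ sum to a positive integer. All the roots together sum to $1$, so $f_j$ is irreducible. Thus $u=\pm1/\zeta$ has degree $j$.

Since $\zeta$ and $\bar\zeta$ are two of the $j\ge3$ roots, we have $0<\zeta+\bar\zeta<1$. Shimizu's lemma [10, II.C.5] says that in a discrete group containing $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, every nonzero lower left entry has modulus at least $1$. Applied to $b$, it gives $|\zeta|\ge1$. Therefore
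$$0<\zeta^{-1}+\bar\zeta^{-1}=\frac{\zeta+\bar\zeta}{|\zeta|^2}\le\zeta+\bar\zeta<1.$$
An algebraic integer strictly between $0$ and $1$ is irrational. So $\operatorname{Re}u$ and $\operatorname{Re}(1/u)$ are irrational.

Finally, suppose that the positive unit $\zeta\bar\zeta=|u|^{-2}$ is rational. Then it equals $1$, so $1/\zeta=\bar\zeta$ is a root of $f_j$. By irreducibility, inversion permutes the roots of $f_j$. Comparing the two sums gives $\lceil j/2\rceil=1$, which is false for $j\ge3$. ∎

Proposition 3 now applies and proves Theorem 1. ∎

For the figure-eight knot, $f_2=t^2-t+1$ and $|u|=1$, so the chord argument gives no contradiction. This agrees with the fact that $M_2$ contains infinitely many totally geodesic surfaces.

## 4. Proof of Theorem 2

Put $d=2k-1$. Take any of the infinitely many $j\ge3$ with $j\equiv k-1\pmod d$, and keep the notation of Section 3. Then $d$ divides $2j+1=|4n+1|$.

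**The cover.** Let $a$ and $b$ act on $\mathbb Z/d$ by
$$a\cdot v=-v,\qquad b\cdot v=1-v.$$
Then $ab$ acts by $v\mapsto v-1$ and $c$ acts by $v\mapsto v-2$. So $c^nac^{-n}$ acts by $v\mapsto-v-4n=1-v$, and the relation in (3) holds. We obtain a transitive action of $\Gamma$. Let $\Gamma'$ be the stabilizer of $0$, and put $M_j'=\mathbb H^3/\Gamma'$.

**The count.** The groups $\Gamma'$ and $\Gamma$ have the same proper planes. By Proposition 3, these form the $\Gamma$-set $\Gamma/\Delta$. The totally geodesic surfaces in $M_j'$ therefore correspond to the double cosets $\Gamma'\backslash\Gamma/\Delta$, and hence to the orbits of $\Delta$ on $\Gamma/\Gamma'=\mathbb Z/d$.

Now $g^{-1}=c^na$ acts by $v\mapsto-v-2n$, so $g^2$ acts trivially. Both generators $a$ and $g^{-2}ag^2$ of $\Delta$ thus act by $v\mapsto-v$. The orbits are
$$\{0\},\ \{\pm1\},\ \dots,\ \{\pm(k-1)\}.$$
So $M_j'$ contains exactly $k$ totally geodesic surfaces.

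**Non-commensurability.** The shape of a cusp is the ratio of two basis vectors of its translation lattice. The manifold $M_j$ has one cusp, whose lattice contains $\mathbb Z+4u\mathbb Z$ with finite index. Hence every cusp of every finite cover of $M_j$ has its shape in the $\mathrm{PGL}_2(\mathbb Q)$-orbit of $u$ or $\bar u$, according to orientation. By Lemma 6, this shape has degree $j$ over $\mathbb Q$. So the manifolds $M_j'$ for distinct $j$ have no common finite cover. ∎

## References

1. C. Adams, *Thrice-punctured spheres in hyperbolic 3-manifolds*, Trans. Amer. Math. Soc. 287 (1985), 645–656.
2. I. Agol, *Pants immersed in hyperbolic 3-manifolds*, Pacific J. Math. 241 (2009), 201–214; arXiv:0802.2575.
3. U. Bader, D. Fisher, N. Miller and M. Stover, *Arithmeticity, superrigidity, and totally geodesic submanifolds*, Ann. of Math. 193 (2021), 837–861.
4. A. F. Beardon, *The Geometry of Discrete Groups*, Springer, 1983.
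5. D. Fisher, J.-F. Lafont, N. Miller and M. Stover, *Finiteness of maximal geodesic submanifolds in hyperbolic hybrids*, J. Eur. Math. Soc. 23 (2021), 3591–3623; arXiv:1802.04619.
6. J. Hoste and P. Shanahan, *Trace fields of twist knots*, J. Knot Theory Ramifications 10 (2001), 625–639.
7. J. Hoste and P. Shanahan, *A formula for the A-polynomial of twist knots*, J. Knot Theory Ramifications 13 (2004), 193–209.
8. K. Le and R. Palmer, *Totally geodesic surfaces in twist knot complements*, Pacific J. Math. 319 (2022), 153–179; arXiv:2009.04637.
9. K. Le and R. Palmer, *Geodesic surfaces in the complement of knots with small crossing number*, New York J. Math. 29 (2023), 363–401; arXiv:2207.14792.
10. B. Maskit, *Kleinian Groups*, Springer, 1988.
11. A. W. Reid, *Totally geodesic surfaces in hyperbolic 3-manifolds*, Proc. Edinburgh Math. Soc. 34 (1991), 77–88.
12. E. S. Selmer, *On the irreducibility of certain trinomials*, Math. Scand. 4 (1956), 287–302.
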